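\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainL}{Main Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\Ext}{\textup{ext}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Bounded type Siegel disks of $aze^z$]{A short construction of a premodel for bounded type Siegel disks of $aze^z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

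\begin{abstract}
Let $\lambda=e^{2\pi i\theta}$ with $\theta$ of bounded type. Yang, Zhang and Zhang recently showed that the Siegel disk of $e^{1-\lambda}ze^z$ around $\lambda-1$ is bounded by a quasi-circle through the critical point. Most of their proof is a search for a suitable premodel in an unbounded family of round disks, and it depends on several estimates of Green functions.

In this paper we give a shorter proof by using disks which are round in the logarithmic coordinate. The parameter space is then a bounded disk, one normal family argument controls its boundary, and the required winding number is non-zero by symmetry.
\end{abstract}


\maketitle

\section{Introduction}

\subsection{Backgrounds}

Suppose that a holomorphic map is conjugate near a fixed point to the rotation $R_\theta(\zeta)=e^{2\pi i\theta}\zeta$, with $\theta$ irrational. The largest domain on which such a conjugacy is defined is the \textit{Siegel disk} of this point. One says that $\theta$ and the disk are of \textit{bounded type} if the partial quotients of $\theta$ are bounded.

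For a quadratic polynomial, a bounded type Siegel disk is a quasi-disk with the critical point on its boundary. This comes from the surgery of Douady and Ghys \cite{Dou87} together with the theorem of Herman and \'{S}wi\k{a}tek on circle maps \cite{Her87}, \cite{Swi98}. After work of Zakeri and Shishikura on polynomials, G.~Zhang \cite{Zha11} obtained the corresponding statement for all rational maps of degree at least two.

Among transcendental maps, Geyer \cite{Gey01} treated $e^{2\pi i\theta}ze^z$, and Zakeri \cite{Zak10} treated all maps $Pe^Q$ with $P$, $Q$ polynomials, provided that the Siegel disk is centered at the origin. Their models are given by formulas. Ch\'eritat \cite{Che06} found a way to build premodels from Riemann maps when no formula is available, and developed it further with Epstein \cite{CE18}. These works do not cover the Siegel disks of $aze^z$ around a non-zero fixed point, where the asymptotic value $0$ is a second fixed point lying outside the disk.

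\subsection{Main result}

The following statement was observed numerically in \cite{YZZ25}, and is the main theorem of the recent paper \cite{YZZ26} by F.~Yang, G.~Zhang and Y.~Zhang. Our purpose is to give a simpler proof of it.

\begin{thmx}\label{thm:main}
Suppose $\lambda=e^{2\pi i\theta}$, where $\theta$ is irrational and of bounded type. Then the fixed point $\lambda-1$ of
\[
f_\lambda(z)=e^{1-\lambda}ze^z
\]
is the center of a Siegel disk of rotation number $\theta$. The boundary of this disk is a quasi-circle in $\C$ and passes through the critical point $-1$.
\end{thmx}

In \cite{YZZ26}, Theorem \ref{thm:main} is also combined with a criterion from \cite{YZZ25} to show that the Julia set of $f_\lambda$ is locally connected. We have nothing to add to that deduction.

\subsection{Idea of the proof}

We normalize $ze^z$, by linear maps in the source and in the target, to
\[
g(z):=ze^{1-z},
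\]
so that the critical point and the critical value are both $1$. Let $g$ map a Jordan domain $U$ with $1\in\partial U$ conformally onto $V$, and let $\phi$ be a conformal map from the exterior of $V$ to the exterior of $U$. Following Ch\'eritat, one performs surgery on $g\circ\phi$. The outcome is $f_\lambda$ if $\phi$ fixes both $0$ and $\infty$ and $g\circ\phi$ has rotation number $\theta$ on $\partial V$. These requirements impose two real conditions on $(U,V)$.

We take the following plan from \cite{YZZ26}: let $V$ depend on the square of a complex parameter $t$, encode the two conditions in one equation $Z(t)=\lambda$, and solve it by a winding number argument. In that paper $V$ is a round disk and $t$ ranges over an unbounded domain. Controlling $Z$ at infinity and along the finite boundary takes a description of $g^{-1}(\R)$ and Harnack estimates for Green functions in several cases, and the winding number is computed from a rescaling limit at the critical point \cite[\S 3]{YZZ26}.

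Two changes make these steps unnecessary. First, we let $V$ be the image under $\exp$ of a round disk of radius $|t|^2<\pi$. As the radius tends to $\pi$, the domain $V$ closes up around $0$, whatever the argument of $t$. If $U$ does not close up, the two exteriors are not isomorphic relative to $0$ and $\infty$. If it does, then $g$ is univalent in the enclosed region, and this forces the circle maps to tend to the identity. No rates of degeneration have to be compared. Second, real symmetry gives rotation number $0$ for $t>0$ and $1/2$ for $t<0$, so the winding number is odd and need not be computed.

\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec:proof} lists the classical tools, states the Main Lemma on the existence of $U$, $V$ and $\phi$, and derives Theorem \ref{thm:main} by the surgery used in \cite{Che06} and \cite{YZZ26}. The new part is \S\ref{sec:model}, where the Main Lemma is proved. No result of \cite{YZZ26} is assumed.

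\medskip
\noindent\textbf{Notations.}
We write $\D(c,r)$ for the open disk of center $c$ and radius $r$, and put $\D_r=\D(0,r)$, $\T_r=\partial\D_r$, $\D=\D_1$ and $\T=\T_1$. The exterior $\EC\setminus\overline U$ of a bounded Jordan domain $U$ is denoted by $U^\Ext$. Conformal maps between Jordan domains are always extended to homeomorphisms of the closures. Rotation numbers, denoted by $\rot(\cdot)\in\R/\Z$, refer to the counterclockwise orientation.

\section{Proof of the main result}\label{sec:proof}

\subsection{Some basic properties}\label{subsec:basic}

Apart from textbook facts on conformal and quasiconformal maps and on rotation numbers, we use three classical theorems.

\begin{thm}[Herman--\'{S}wi\k{a}tek \cite{Her87}, \cite{Swi98}, \cite{Pet00}]\label{thm:HS}
An orientation-preserving real-analytic homeomorphism of $\T$, possibly with critical points, whose rotation number $\theta$ is of bounded type is quasisymmetrically conjugate to $R_\theta$.
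\end{thm}

\begin{thm}[{Rad\'o, see \cite[Chapter 2]{Pom92}}]\label{thm:Rado}
Let $\gamma_n,\gamma:\T\to\C\setminus\{0\}$ be Jordan curves with $\gamma_n\to\gamma$ uniformly. Let $\varphi_n$ and $\varphi$ map $\D$ conformally onto their complementary components in $\EC$ containing $0$, fixing $0$ with positive derivative. Then $\varphi_n\to\varphi$ uniformly on $\overline\D$ in the spherical metric.
\end{thm}

\begin{thm}[\cite{FRW85}, see also \cite{Jen91}]\label{thm:FRW}
If $E\subset\overline\D\setminus\{0\}$ is a continuum, then its harmonic measure at $0$ with respect to $\D\setminus E$ is at least $\diam(E)/2\pi$.
\end{thm}

The map $g(z)=ze^{1-z}$ has one zero, at $0$, and one critical point, at $1$. Both are simple. It has no asymptotic value in $\C\setminus\{0\}$. Indeed, along a corresponding path a continuous branch of $z-\log z$ would converge. Then $\re z\to+\infty$, so $\arg z$ would be bounded and $z=O(\log|z|)$, which is absurd. Consequently $g$ is a covering over $\C\setminus\{0,1\}$, and for a small disk $B$ centered at any point of $\C\setminus\{0\}$, each component of $g^{-1}(B)$ is bounded.

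The next lemma is a standard consequence of Hadamard's factorization theorem (compare \cite[\S 3]{Zak10}).

\begin{lem}\label{lem:rigid}
Let $\Phi_1,\Phi_2:\C\to\C$ be quasiconformal homeomorphisms fixing $0$, with $\Phi_2(-1)=1$. If $f=\Phi_1\circ g\circ\Phi_2$ is entire, then $f(z)=Aze^z$ for some $A\neq0$.
\end{lem}

\begin{proof}
Quasiconformal homeomorphisms of $\C$ grow at most polynomially, so $f$ has finite order. Its only zero is a simple one at $0$. Hence $f(z)=ze^{Q(z)}$ for a polynomial $Q$, and $f'(z)=(1+zQ'(z))e^{Q(z)}$. The only critical point of $f$ is a simple one at $-1$. Thus $1+zQ'(z)=1+z$, that is, $Q'=1$.
\end{proof}

\subsection{Construction of the premodel}

The following statement is proved in \S\ref{sec:model}.

\begin{mainL}
For every $\theta\in\R\setminus\Z$ there are bounded Jordan domains $U$, $V$ with $0\notin\overline U\cup\overline V$ and a conformal isomorphism $\phi:V^\Ext\to U^\Ext$ such that
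\begin{enumerate}
\item $V=v(\D)$ for a map $v$ which is univalent in a neighborhood of $\overline\D$;
\item $1\in\partial U$ and $g:\overline U\to\overline V$ is a homeomorphism;
\item $\phi(0)=0$, $\phi(\infty)=\infty$ and $\rot(g\circ\phi|_{\partial V})=\theta$.
\end{enumerate}
\end{mainL}

Let $\theta$ be of bounded type and take $U$, $V$, $v$ and $\phi$ as above. The map $H:=v^{-1}\circ g\circ\phi\circ v$ is holomorphic in a thin annulus $\{1<|\zeta|<1+\varepsilon\}$, is continuous up to $\T$, and induces an orientation-preserving homeomorphism of $\T$ with rotation number $\theta$. Reflection in $\T$ shows that this homeomorphism is real-analytic. Theorem \ref{thm:HS} and the Beurling--Ahlfors extension give a homeomorphism $\psi$ of $\overline\D$, quasiconformal in $\D$, with $\psi\circ H=R_\theta\circ\psi$ on $\T$.

Put $\Psi:=\psi\circ v^{-1}:\overline V\to\overline\D$, and extend $\phi$ to the sphere by
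\[
\phi:=(g|_{\overline U})^{-1}\circ\Psi^{-1}\circ R_\theta\circ\Psi\quad\text{on }\overline V.
\]
The two definitions agree on $\partial V$, so $\phi$ is a homeomorphism of $\EC$. It is quasiconformal because the analytic curve $\partial V$ is removable. The map
\[
F:=g\circ\phi:\C\to\C
\]
is therefore quasi-regular. It is holomorphic in $\C\setminus\overline V$ and equals $\Psi^{-1}\circ R_\theta\circ\Psi$ on $\overline V$.

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The Beltrami coefficient $\mu$ of $\Psi$ on $V$ is invariant under $F|_V$. Extend it to $\bigcup_{n\geq1}F^{-n}(V)$ by pulling back, and by zero to the rest of the plane. An orbit which enters $V$ stays in $\C\setminus\overline V$ until it does so, and $F$ is holomorphic there. Hence $\mu$ is $F$-invariant and $\|\mu\|_\infty<1$. Let $\Phi:\C\to\C$ be the quasiconformal homeomorphism with Beltrami coefficient $\mu$ such that $\Phi(0)=0$ and $\Phi(\phi^{-1}(1))=-1$. Then
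\[
f:=\Phi\circ F\circ\Phi^{-1}=\Phi\circ g\circ(\phi\circ\Phi^{-1})
\]
is entire. Since $\phi(0)=0$, Lemma \ref{lem:rigid} gives $f(z)=Aze^z$.

The domain $\Delta:=\Phi(V)$ is a bounded quasi-disk with $-1\in\partial\Delta$ and $0\notin\overline\Delta$. The homeomorphism $\Psi\circ\Phi^{-1}:\overline\Delta\to\overline\D$ is conformal in $\Delta$ and conjugates $f$ to $R_\theta$. So $\Delta$ contains a fixed point $z_0\neq0$ of multiplier $\lambda$. From $Ae^{z_0}=1$ we get $\lambda=f'(z_0)=1+z_0$. Thus $z_0=\lambda-1$ and $f=f_\lambda$.

The Siegel disk of $z_0$ contains $\Delta$. If it were larger, it would contain a point of $\partial\Delta$ and hence the closure of the orbit of that point, which is all of $\partial\Delta$. This is impossible because $-1$ is critical. So the Siegel disk is $\Delta$.
\end{proof}

\section{The Jordan domains for the premodel}\label{sec:model}

\subsection{The reduction}

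We parametrize the candidates for $U$ by a single function.

\begin{lem}\label{lem:k}
There is a continuous function $k:\overline\D_{\sqrt{2\pi}}\to\C\setminus\{0\}$, holomorphic in the interior, such that
\[
g(k(s))=e^{-s^2},\quad k(0)=1,\quad k'(0)=-\sqrt2\quad\text{and}\quad k(\bar s)=\overline{k(s)}.
\]
On the real diameter, $k$ is positive and strictly decreasing.
\end{lem}

\begin{proof}
Near $1$ we have $g=e^{-\sigma^2}$, where $\sigma(z)=\sqrt{z-1-\log z}=(1-z)/\sqrt2+\cdots$ has real Taylor coefficients. Put $k=\sigma^{-1}$ near $0$. Since $e^{-s^2}\notin\{0,1\}$ for $0<|s|<\sqrt{2\pi}$, this germ continues along every radius, and so defines a holomorphic function on the open disk.

Let $|s_0|=\sqrt{2\pi}$ and let $B$ be a small disk centered at $w_0=e^{-s_0^2}$. Near $s_0$, the values of $k$ lie in one component of $g^{-1}(B)$, which is bounded by \S\ref{subsec:basic}. The cluster set of $k$ at $s_0$ is thus a connected subset of the discrete set $g^{-1}(w_0)$, hence a point. So $k$ extends continuously to the closed disk.

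For real $s$ we have $g(k(s))>0$ and hence $k(s)>0$. Finally, $k'$ has no zeros, because $g'(k(s))k'(s)=-2se^{-s^2}$ and $k'(0)<0$. This gives the monotonicity.
\end{proof}

Let $\Omega:=\D_{\sqrt\pi}$. For $t\in\overline\Omega$ and $\zeta\in\overline\D$ define, with the principal square root,
\begin{equation}\label{equ:uv}
u_t(\zeta):=k\big(t\sqrt{1+\zeta}\,\big)\quad\text{and}\quad v_t(\zeta):=g(u_t(\zeta))=e^{-t^2(1+\zeta)}.
\end{equation}
These functions are continuous in $(t,\zeta)$, holomorphic in $\zeta\in\D$, and never zero. If $t\in\Omega\setminus\{0\}$, then $2|t|^2<2\pi$, so $v_t$ is univalent near $\overline\D$ and therefore $u_t$ is injective on $\overline\D$. As $u_t(-1)=1$, the Jordan domains
\[
U_t:=u_t(\D)\quad\text{and}\quad V_t:=v_t(\D)=\exp\big(\D(-t^2,|t|^2)\big)
\]
satisfy (a) and (b) of the Main Lemma. It remains to arrange (c).

For $t\in\Omega\setminus\{0\}$, let $\alpha_t:\D\to U_t^\Ext$ and $\beta_t:\D\to V_t^\Ext$ be the unique conformal isomorphisms which fix $0$ and whose poles
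\[
a(t):=\alpha_t^{-1}(\infty)\quad\text{and}\quad b(t):=\beta_t^{-1}(\infty)
\]
lie in $(0,1)$. Note that $\log\frac{1+a(t)}{1-a(t)}$ is the hyperbolic distance from $0$ to $\infty$ in $U_t^\Ext$, and likewise for $b(t)$ and $V_t^\Ext$. The map $\phi_t:=\alpha_t\circ\beta_t^{-1}$ fixes $0$, and it fixes $\infty$ exactly when $a(t)=b(t)$. Consider the orientation-preserving homeomorphism
\[
h_t:=\beta_t^{-1}\circ g\circ\alpha_t:\T\to\T.
\]
Since $\beta_t|_\T$ runs through $\partial V_t$ clockwise, we have
\[
\rho(t):=\rot(g\circ\phi_t|_{\partial V_t})=-\rot(h_t).
\]
Thus $\phi_t$ satisfies (c) if and only if $Z(t)=e^{2\pi i\theta}$, where
\begin{equation}\label{equ:Z}
Z(t):=\frac{b(t)}{a(t)}\,e^{2\pi i\rho(t)}\in\C\setminus\{0\}.
\end{equation}

\subsection{The small and the real parameters}

\begin{prop}\label{prop:inside}
With $Z(0):=0$, the function $Z$ is continuous in $\Omega$ and satisfies $Z(\bar t)=\overline{Z(t)}$. Moreover, $Z(t)>0$ for $t>0$ and $Z(t)<0$ for $t<0$.
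\end{prop}

\begin{proof}
By Theorem \ref{thm:Rado}, the Riemann maps of $U_t^\Ext$ and $V_t^\Ext$ which fix $0$ with positive derivative depend continuously on $t\neq0$, uniformly on $\overline\D$. So their poles move continuously. It follows that $\alpha_t$, $\beta_t$ and $h_t$ are continuous in $t$ for the uniform topology. Since the rotation number is continuous in this topology, $Z$ is continuous in $\Omega\setminus\{0\}$.

For $t\to0$ we compare with round disks, as in \cite[\S 3.2]{YZZ26}. By the Schwarz lemma, the pole of the normalized Riemann map of the exterior increases with the domain, and for $\D(c,s)$ with $s<|c|$ it equals $s/|c|$. For small $t$ we have $V_t\subset\D(1,3|t|^2)$, while Koebe's theorem applied to $u_t$ gives $U_t\supset\D(k(t),|tk'(t)|/8)$. Hence $b(t)\leq3|t|^2$ and $a(t)\geq|t|/8$ for small $t$, and $Z(t)\to0$.

Replacing $t$ by $\bar t$ reflects $U_t$ and $V_t$ in the real axis. This conjugates $\alpha_t$, $\beta_t$ and $h_t$ by $\zeta\mapsto\bar\zeta$. So $a$ and $b$ are unchanged and $\rho$ changes sign, which gives $Z(\bar t)=\overline{Z(t)}$.

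Now let $t\neq0$ be real. Then $\overline{U_t}\cap\R=u_t([-1,1])$ is an interval $[x_1,x_2]\subset(0,+\infty)$. By symmetry, $\alpha_t$ maps $[-1,1]$ homeomorphically onto $(\R\cup\{\infty\})\setminus(x_1,x_2)$, and it reaches $0$ before $\infty$. So $\alpha_t(-1)=x_1$ and $\alpha_t(1)=x_2$. In the same way, $\beta_t(-1)$ and $\beta_t(1)$ are the left and right endpoints of $v_t([-1,1])$. On $[-1,1]$ the function $v_t$ decreases, while $u_t$ decreases if $t>0$ and increases if $t<0$. Therefore $h_t$ fixes $1$ and $-1$ in the first case and interchanges them in the second. Accordingly $\rho(t)=0$ or $\rho(t)=1/2$.
\end{proof}

\subsection{The parameters near the boundary}

\begin{prop}\label{prop:boundary}
Let $t_n\in\Omega\setminus\{0\}$ converge to $t_*\in\partial\Omega$. Then $b(t_n)\to1$. If also $a(t_n)\to1$, then $\rho(t_n)\to0$.
\end{prop}

\begin{proof}
We abbreviate the subscripts $t_n$ and $t_*$ to $n$ and $*$, write $a_n=a(t_n)$ and $b_n=b(t_n)$, and take $n$ large throughout. Put $r:=e^{-\re(t_*^2)}$.

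\medskip
\emph{Step 1: the sets $Q_n:=\{\zeta\in\overline\D:|\beta_n(\zeta)|\geq r\}$ shrink to the point $1$.}
The line $\{\re w=\log r\}$ cuts the disk $\D(-t_n^2,|t_n|^2)$ in a chord whose length is less than $2\pi$ and tends to $2\pi$. Hence $c_n:=\T_r\setminus\overline{V_n}$ is an arc whose length $\ell_n$ tends to $0$. It is a crosscut of $V_n^\Ext$ separating $0$ from $\infty$, and the side containing $0$ is $\D_r\setminus\overline{V_n}$. The harmonic measure of $c_n$ at $0$ in this side is at most its harmonic measure in $\D_r$, which is $\ell_n/(2\pi r)$.

By conformal invariance and Theorem \ref{thm:FRW}, the diameter of the crosscut $\beta_n^{-1}(c_n)$ of $\D$ tends to $0$. Since $Q_n$ is the closure of the piece which this crosscut separates from $0$, we get $\diam Q_n\to0$. Now $Q_n$ meets $\T$ and contains $b_n\in(0,1)$. So $b_n\to1$ and $Q_n\to\{1\}$.

\medskip
From now on assume that $a_n\to1$.

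\medskip
\emph{Step 2: there is a univalent branch $L:\D_r\to\C$ of $g^{-1}$ with $L(0)=0$ and}
\begin{equation}\label{equ:L}
L=(g|_{\overline{U_n}})^{-1}\quad\text{on }\overline{V_n}\cap\D_r.
\end{equation}
Suppose that $u_*$ were injective on $\overline\D$. Then $u_*(\overline\D)$ would be a closed Jordan domain in $\C\setminus\{0\}$, and some domain $N$ containing $0$ and $\infty$ would have closure disjoint from it. We would have $N\subset U_n^\Ext$, so the hyperbolic distance from $0$ to $\infty$ in $U_n^\Ext$ would be bounded. This contradicts $a_n\to1$.

So $u_*$ is not injective. The only two points of $\overline\D$ identified by $v_*=g\circ u_*$ are $\pm i\pi/t_*^2$, and $v_*$ wraps the diameter $I$ joining them once around $\T_r$. Hence $u_*$ identifies these two points, and $u_*(I)$ is a Jordan curve which $g$ maps homeomorphically onto $\T_r$. By the argument principle, $g$ maps the interior $W$ of this curve conformally onto $\D_r$. Let $L:\D_r\to W$ be the inverse. Since $0$ is the only zero of $g$, we have $L(0)=0$.

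The set $S_n:=\{\zeta\in\overline\D:|v_n(\zeta)|<r\}$ is convex. Its image $u_n(S_n)$ is connected, and it avoids $\partial W$, where $|g|=r$. The open set $u_*(\D)$ contains $u_*(0)\in\partial W$, so $u_*(\zeta_0)\in W$ for some $\zeta_0\in\D$. Then $u_n(\zeta_0)\in W$, and in particular $\zeta_0\in S_n$. It follows that $u_n(S_n)\subset W$, which is \eqref{equ:L}.

\medskip
\emph{Step 3: $h_n$ tends to the identity.}
Since $g(\overline{U_n})=\overline{V_n}$, the branch $L$ sends $\D_r\setminus\overline{V_n}$ into $U_n^\Ext$. Together with \eqref{equ:L}, this shows that
\[
\eta_n:=\alpha_n^{-1}\circ L\circ\beta_n
\]
is a continuous injection of $\overline\D\setminus Q_n$, which maps $\D\setminus Q_n$ holomorphically into $\D$ and equals $h_n^{-1}$ on $\T\setminus Q_n$. It fixes $0$, and it omits $a_n$ because $L$ omits $\infty$. By reflection in $\T$, it extends to a univalent map on the complement in $\EC$ of $Q_n$ and its mirror image. The extension fixes $0$ and $\infty$ and still omits $a_n$. By Step 1, every compact subset of $\EC\setminus\{1\}$ eventually lies in its domain.

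The maps $\eta_n$ preserve each side of $\T$, and away from $0$ and $\infty$ the maps $\eta_n/a_n$ omit $0$, $1$ and $\infty$. By Montel's theorem, $(\eta_n)$ is normal in $\EC\setminus\{1\}$. Any limit fixes $0$ and $\infty$, so it is not constant. By Hurwitz's theorem it is univalent and omits $1=\lim a_n$. It is therefore a M\"obius map fixing $0$, $1$ and $\infty$, that is, the identity.

Thus $h_n^{-1}$ tends to the identity locally uniformly on $\T\setminus\{1\}$. As these maps are orientation-preserving circle homeomorphisms, the convergence is uniform on $\T$. Hence $\rho(t_n)=\rot(h_n^{-1})\to0$.
\end{proof}

\subsection{Proof of the Main Lemma}

\begin{proof}[Proof of the Main Lemma]
Let $\lambda=e^{2\pi i\theta}\neq1$. We have to find $t\in\Omega\setminus\{0\}$ with $Z(t)=\lambda$.

There is a radius $s\in(0,\sqrt\pi)$ such that $Z(\T_s)$ misses the segment $[0,\lambda]$. Otherwise, by \eqref{equ:Z}, some sequence $t_n\to t_*\in\partial\Omega$ would satisfy $b(t_n)\leq a(t_n)<1$ and $\rho(t_n)=\theta$. Proposition \ref{prop:boundary} would give $b(t_n)\to1$, hence $a(t_n)\to1$, and hence $\rho(t_n)\to0$, contrary to $\theta\notin\Z$.

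By Proposition \ref{prop:inside}, $Z(s)>0>Z(-s)$. So along the upper half of $\T_s$ the argument of $Z$ changes by $m\pi$ for an odd integer $m$. Since $Z(\bar t)=\overline{Z(t)}$, the lower half contributes the same amount. The loop $Z|_{\T_s}$ therefore has winding number $m\neq0$ around $0$. It misses $[0,\lambda]$, so its winding number around $\lambda$ is also $m$. As $Z$ is continuous on $\overline\D_s$, it takes the value $\lambda$ at some $t\in\D_s$, and $t\neq0$ because $Z(0)=0$. Then $U_t$, $V_t$ and $\phi_t$ have all the required properties.
\end{proof}

\end{document}
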